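\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Lateral Casimir force between gratings\\ of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large distance form of the integrated photon density of states and
of the lateral Casimir force is derived for two ideal metal gratings of
arbitrary profile and depth. Every Fourier harmonic of the force is
obtained explicitly from the conformal maps of the profiles, with error
bounds that do not depend on the shapes. The known small amplitude force
law turns out to hold at any depth, provided that amplitude and mean
height are computed with the electrostatic surface charge as the
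coordinate along the profile. At period $\lambda$ and gap
$\delta\gg\lambda$, the largest possible zero temperature force per unit
area is $(8\pi/135)\,\hbar c\,e^{-2\pi\delta/\lambda}/(\lambda^3\delta)$,
which is approached by T-shaped ridges. Although the leading term is
universal, the asymptotic harmonics of the force against a single
trochoidal probe determine a grating completely.
\end{abstract}

\section{Introduction}

When two corrugated mirrors of period $\lambda$ are shifted against each
other by a distance $b$, their photon spectrum changes and a lateral
Casimir force results. For shallow sinusoidal profiles of amplitude
$a_0$, area $A$ and mean distance $H\gg\lambda$, second order
perturbation theory gives, up to the choice of origin for $b$
\cite{EHGK},
\begin{equation}\label{eq:pt}
F_{\rm pt}=\frac{8\pi^3\hbar c}{15}\,\frac{a_0^2A}{\lambda^5H}\,
e^{-2\pi H/\lambda}\sin\frac{2\pi b}{\lambda}\,.
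\end{equation}
Emig \cite{Emig} and B\"uscher and Emig \cite{BE} derived a trace formula
for the density of states (DOS) and evaluated it numerically for
rectangular gratings. They argued that Eq.~\eqref{eq:pt} is universal,
with $a_0$ the lowest Fourier amplitude of the profile, and that the
details of the shape show up only at short distances. However,
Eq.~\eqref{eq:pt} is derived for $a_0\ll\lambda$. This leaves open what
the force is for deep gratings, how large it can become, and how much
information about the shape survives at large distance.

Since then, trace formulas of this type have been proved for compact
obstacles \cite{HSW,HS}. The scattering approach \cite{LM,Rahi} has made
general gratings accessible to numerical computation \cite{Chiu,LGL}.
The analytic results for the lateral force that I know of rely on the
proximity or pairwise approximations, on small amplitudes
\cite{EHGK,Rodrigues,Cavero}, or on an expansion in the coupling or
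dielectric contrast \cite{Cavero,Azari}. The closest exact work is that
of Bimonte, Emig and Kardar \cite{BEK}, who expressed the critical Casimir
force between periodic boundaries in two dimensions through a conformal
map. Their method rests on two-dimensional conformal invariance, which
the Helmholtz equation does not have.

Here the electrodynamic problem is solved at large separation with no
expansion in amplitude or slope. The key observation is that the lateral
force is then carried by almost static waves whose lateral momentum
changes sign at every reflection. The amplitudes of just these
reflections can be computed for any profile, and they are the same for
both polarizations. The computation adapts the classical Faber
polynomials and Grunsky coefficients \cite{Pom} to non-integer order.
Conformal maps were used for the electrostatics of rough surfaces in
\cite{VR}, and for the recovery of planar inclusions from their static
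response in \cite{KLL,CKL}. The outcome is a formula for all harmonics of
the integrated DOS (Theorem~\ref{th:dos}). From it follow the force law
at any depth and temperature (Theorem~\ref{th:force}), a sharp upper
bound (Theorem~\ref{th:max}), and the determination of the shape by the
force (Theorem~\ref{th:inv}).

\section{Trace formula for periodic surfaces}\label{sec:trace}

Unless stated otherwise, lengths are measured in units of $1/K$ with
$K=2\pi/\lambda$. The letter $C$ and the constants implied by $O(\cdot)$
are pure numbers. In particular, they do not depend on the profiles or on
their depths.

The surfaces are invariant along one direction, and $\zeta=x+iz$ is the
coordinate in the cross section. A \emph{grating} is specified by the
vacuum region $\Omega$ above the metal. This is a simply connected open
set with $\Omega+2\pi=\Omega$ and
\[
\{z>0\}\subset\Omega\subset\{z>-h\}\quad\text{for some finite }h,
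\]
whose boundary touches the top plane $z=0$. No smoothness is assumed, so
that edges, overhangs and thin walls are allowed. A second grating
$\Omega'$, whose data carry a prime, is reflected by $z\to\delta-z$ and
shifted by $b$ along $x$. Thus $\delta$ is the gap between the top planes.

The function $e^{-i\zeta}$ maps $\Omega$ onto the exterior of a connected
compact set $\Sigma$ which contains $0$ and has
$\max_{\eta\in\Sigma}|\eta|=1$. Let
\begin{equation}\label{eq:psi}
\psi(\omega)=e^{-d}\omega+\mu_1+\dots,\qquad d\ \text{real},
\end{equation}
be the Riemann map from $|\omega|>1$ onto this exterior. With
$\omega=e^{d-iw}$ and $\psi=e^{-if}$ it becomes a conformal map
\begin{equation}\label{eq:f}
\zeta=f(w)=w+i\sum_{n\ge1}\mu_ne^{inw}
\end{equation}
from the half plane $\im w>-d$ onto $\Omega$. The function $\im w+d$ is
the electrostatic potential of the grounded grating in a uniform normal
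field. Hence the coordinate $t=w+id$, which is real on the surface,
measures the accumulated surface charge. The height of the surface as a
function of $t$ has the Fourier series
\begin{equation}\label{eq:height}
z(t)=-d+\re\sum_{n\ge1}\mu_ne^{nd}e^{int}.
\end{equation}
Its mean is $-d$, and its lowest harmonic has amplitude $a_*=|\mu_1|e^d$.

The TM and TE modes are scalar fields with Dirichlet and Neumann
conditions, respectively. At imaginary frequency $q_0$ and momentum $q_2$
along the grooves they obey $(-\nabla^2+p^2)v=0$ with
$p^2=q_0^2+q_2^2$. For a Bloch momentum $0<q<1$ the lateral momenta are
$\nu\in q+\mathbb Z$. We put
\[
\kappa_\nu=\sqrt{p^2+\nu^2},\qquad q_*=\min(q,1-q)=\min|\nu|.
\]

We shall need the reflection matrix in variational form. Let $V$ be the
space of functions on $\Omega$ with $v(\zeta+2\pi)=e^{2\pi iq}v(\zeta)$
which, per period, belong to $H^1_0$ (TM) or $H^1$ (TE). Define
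\[
Q_p(v,u)=\frac1{2\pi}\int_{\rm cell}
(\nabla\bar v\cdot\nabla u+p^2\bar vu),\qquad
\hat v_\nu=\frac1{2\pi}\int_0^{2\pi}v(x,0^+)e^{-i\nu x}dx .
\]
For $p\ge0$, the Green's function on the top plane is the Hermitian
matrix $G^p$ given on finitely supported vectors $\phi$ by
\begin{equation}\label{eq:var}
\langle\phi,G^p\phi\rangle=\sup_{v\in V}
\big[2\re\langle\phi,\hat v\rangle-Q_p(v,v)\big].
\end{equation}
If $u_\nu\in V$ is the field of a source $e^{i\nu x}$ on the top plane,
that is, if
\begin{equation}\label{eq:weak}
Q_p(v,u_\nu)=\overline{\hat v_\nu}\quad\text{for all }v\in V,
\end{equation}
then $\sum\phi_\nu u_\nu$ attains the supremum and
$G^p_{\nu'\nu}=(\hat u_\nu)_{\nu'}$. The source is removed by adding
$\kappa_\nu^{-1}\sinh(\kappa_\nu z)e^{i\nu x}$ to $u_\nu$ in $z>0$. This
yields the scattering solution, and the reflection matrix in the basis
$\kappa_\nu^{-1/2}e^{i\nu x\pm\kappa_\nu z}$ is read off as
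\begin{equation}\label{eq:R}
R=R^p=2\kappa^{1/2}G^p\kappa^{1/2}-1 .
\end{equation}
The region $z>0$ alone contributes at least
$\sum\kappa_\nu|\hat v_\nu|^2$ to $Q_p(v,v)$. Therefore
$0\le G^p\le\kappa^{-1}$, and for every shape
\begin{equation}\label{eq:contr}
R=R^\dagger,\qquad\|R\|\le1 .
\end{equation}

According to \cite{Emig,BE}, the change of the DOS relative to infinite
separation is $-\pi^{-1}\partial_{q_0}\Xi$ with
$\Xi=\Tr\ln(\Mcal\Mcal_\infty^{-1})$, where $\Mcal$ is the free Green's
function (for TE modes, its double normal derivative) on the surfaces.
Thus $\Xi/\pi$ is the integrated DOS. An expansion of the propagator
across the gap in plane waves turns this into the scattering form
\cite{LM,Rahi}
\begin{gather}
\Xi(q_0)=\frac{A}{4\pi^2}\sum_{\rm TM,TE}\int_{-\infty}^\infty dq_2\,
L(p,b),\qquad L(p,b)=\int_0^1dq\,\ln\det(1-N),\label{eq:Xi}\\
N=RXR'Y,\qquad X={\rm diag}(e^{-\kappa_\nu\delta-i\nu b}),\qquad
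Y={\rm diag}(e^{-\kappa_\nu\delta+i\nu b}).\label{eq:N}
\end{gather}
With $\lambda_T=\hbar c/k_BT$, the free energy is
\begin{equation}\label{eq:E}
\Ecal=\frac{k_BT}2\sum_{n\in\mathbb Z}\Xi\Big(\frac{2\pi|n|}{\lambda_T}\Big),
\qquad
\Ecal\big|_{T=0}=\frac{\hbar c}{2\pi}\int_0^\infty dq_0\,\Xi(q_0),
\end{equation}
and the lateral force is $F=-\partial\Ecal/\partial b$. These standard
formulas are the only physical input. For boundaries too rough for
$\Mcal$ to be defined, they serve as the definition of the energy.

\section{Density of states at large separation}

We first compute the static amplitudes for reflection from a negative
lateral momentum $-k$ to a positive one $l$. Throughout,
\[
l\in\{q,\,q+1,\dots\},\qquad k\in\{1-q,\,2-q,\dots\},
\]
so that $k+l$ is a positive integer. We then bound the dependence of
these amplitudes on $p$, and finally show that no other amplitudes
contribute at leading order.

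\subsection{Static reflection from arbitrarily shaped surfaces}

At $p=0$ the incident wave $e^{-ikx+kz}=e^{-ik\zeta}$ is holomorphic.
Define polynomials $\alpha_j$ by
\begin{equation}\label{eq:alpha}
\exp\Big(k\sum_{n\ge1}\mu_n\xi^n\Big)=\sum_{j\ge0}\alpha_j(k)\xi^j .
\end{equation}
By Eq.~\eqref{eq:f}, the incident wave splits into a growing and a
decaying part, $e^{-ikf(w)}=P(w)-S(w)$, where
\[
P(w)=\sum_{0\le j<k}\alpha_j(k)e^{i(j-k)w},\qquad
S(w)=-\sum_{j>k}\alpha_j(k)e^{i(j-k)w}.
\]
Let $w=f^{-1}(\zeta)$, and let $w^*=\bar w-2id$ be its mirror image in the
line $\im w=-d$. The harmonic function $U=P(w)\mp P(w^*)$ satisfies the
Dirichlet (upper sign) or Neumann (lower sign) condition on this line.
We claim that the solution of Eq.~\eqref{eq:weak} at $p=0$ is
\begin{equation}\label{eq:u}
\begin{split}
u_{-k}&=\frac1{2k}\big[U-2\cdot{\bf 1}_{z>0}\sinh(kz)e^{-ikx}\big]\\
&=\frac1{2k}\big[S(w)\mp P(w^*)+e^{-ikx-k|z|}\big].
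\end{split}
\end{equation}
Indeed, $U$ is smooth as a function of $w$ up to the boundary, the
Dirichlet integral is conformally invariant, the depth is finite, and the
second line decays exponentially as $z\to\infty$. So $u_{-k}\in H^1$. In
the TM case $u_{-k}$ tends to zero at $\partial\Omega$ and hence lies in
$H^1_0$. For $v\in V$ vanishing at large $z$, Green's formula in the $w$
plane gives $Q_0(v,U)=0$. Green's formula in $z>0$ shows that the $\sinh$
term contributes $\overline{\hat v_{-k}}$ to $Q_0(v,u_{-k})$. Such $v$ are
dense in $V$, which proves the claim. Positive momenta follow by complex
conjugation.

In $z>0$, the function $P(w^*)$ is antiholomorphic in $\zeta$ and decays,
so it contains only negative lateral momenta. The positive momenta in
Eq.~\eqref{eq:u} therefore come from $S$ alone, and \emph{do not depend on
the boundary condition}. Put $m=k+l$. Integrating by parts over one period
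at large height, we find the coefficient of $e^{il\zeta}$ in
$e^{i(j-k)w}$ to be
\[
\int\frac{d\zeta}{2\pi}\,e^{i(j-k)w}e^{-il\zeta}
=\frac{j-k}{l}\int\frac{dw}{2\pi}\,e^{i(j-k)w}e^{-ilf(w)}
=\frac{j-k}{l}\,\alpha_{m-j}(l),
\]
which is zero for $j>m$. Since $R^0_{l,-k}=2\sqrt{kl}\,G^0_{l,-k}$, both
polarizations have
\begin{equation}\label{eq:Gamma}
R^0_{l,-k}=-\sqrt{kl}\,\Gamma(l,k),\qquad
\Gamma(l,k)=\frac1{kl}\sum_{k<j\le m}(j-k)\,\alpha_j(k)\,\alpha_{m-j}(l).
\end{equation}
Only the term $j=m$ contains $\mu_m$, and so
\begin{equation}\label{eq:tri}
\Gamma(l,k)=\mu_m+\text{polynomial in }\mu_1,\dots,\mu_{m-1}.
\end{equation}
For example, $\Gamma=\mu_1$ for $m=1$, and
$\Gamma=\mu_2+\frac12\max(k,l)\mu_1^2$ for $m=2$.

We also need a bound on the field inside the grooves. As
$\im w\downarrow-d$, the point $f(w)$ approaches $\partial\Omega$, where
$|e^{-ik\zeta}|\le1$. Parseval's identity then gives
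$\sum_j|\alpha_j(k)|^2e^{2(j-k)d}\le1$. As $P$ has at most $k+1$ terms,
the Cauchy--Schwarz inequality yields $|P|\le\sqrt{k+1}$ on and below the
line $\im w=-d$. The holomorphic function $S$ has periodic modulus and
vanishes at infinity, so $|S|\le\sqrt{k+1}+1$ by the maximum principle.
Equation~\eqref{eq:u} now shows that the static fields obey
\begin{equation}\label{eq:sup}
\|u_\nu\|_\infty\le\frac{2\sqrt{|\nu|+1}}{|\nu|}\,.
\end{equation}

\subsection{Reflection at low frequencies}

Since $Q_p\ge Q_0$, the matrix $\Delta=G^0-G^p$ is positive semidefinite.
To bound it from above, let $u=u_\nu$ be the static field and use the
trial function $\chi u$ with $\chi=e^{-p|z|}$ in Eq.~\eqref{eq:var}. We
have the pointwise identity
\[
|\nabla(\chi u)|^2=\re\big[\nabla(\chi^2\bar u)\cdot\nabla u\big]
+|\nabla\chi|^2|u|^2 .
\]
Because $\chi=1$ on the top plane, Eq.~\eqref{eq:weak} gives
$Q_0(\chi^2u,u)=G^0_{\nu\nu}$, and hence
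\[
Q_p(\chi u,\chi u)=G^0_{\nu\nu}+\frac{2p^2}{2\pi}\int_{\rm cell}\chi^2|u|^2
\le G^0_{\nu\nu}+2p\|u\|_\infty^2 .
\]
The linear term in Eq.~\eqref{eq:var} equals $2G^0_{\nu\nu}$, so
$\Delta_{\nu\nu}\le2p\|u_\nu\|_\infty^2$. Positivity of $\Delta$ and
Eq.~\eqref{eq:sup} imply
\[
2\sqrt{kl}\,|\Delta_{l,-k}|\le2\sqrt{kl\,\Delta_{ll}\Delta_{-k,-k}}
\le16p\sqrt{(1+1/k)(1+1/l)}\le Cp\,q_*^{-1/2},
\]
where we used $\min(k,l)\ge q_*$ and $\max(k,l)\ge1/2$. The change of
normalization in Eq.~\eqref{eq:R} is controlled by Eq.~\eqref{eq:contr}:
\[
\big|R^p_{l,-k}-2\sqrt{kl}\,G^p_{l,-k}\big|
\le1-\sqrt{\frac{kl}{\kappa_{-k}\kappa_l}}
\le\frac{p^2}{\kappa_{-k}^2}+\frac{p^2}{\kappa_l^2}\,.
\]
Altogether, for all $k$, $l$ and all shapes,
\begin{equation}\label{eq:low}
|R^p_{l,-k}-R^0_{l,-k}|\le C\varepsilon,\qquad
\varepsilon=\frac{p}{\sqrt{q_*}}+\frac{p^2}{p^2+q_*^2}\,.
\end{equation}

\subsection{Summation of multiple reflections}

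We expand $L(p,b)=\sum_mL_m(p)e^{-imb}$. For real $b$, $N$ is a product of
two Hermitian operators, so $L$ is real and $L_{-m}=\overline{L_m}$. The
harmonics with $m\ge1$ are exponentially small. They can all be made
visible at once by giving $b$ an imaginary part almost as large as the
gap. Let $\delta\ge2$, $p>0$, and
\[
\tau=\delta-1,\qquad\sigma=p\sqrt{\delta/2},\qquad s=\sigma^2,\qquad
J(\sigma)=\sigma^{-1/2}e^{-\sigma/2}.
\]
For $|\im b|\le\tau$, the inequality
$\kappa_\nu-|\nu|\ge p^2/(2\kappa_\nu)$ gives
\begin{equation}\label{eq:XY}
|X_\nu|,\,|Y_\nu|\le e^{-\kappa_\nu-\tau p^2/(2\kappa_\nu)}
\le e^{-\kappa_\nu/2-p\sqrt\tau}\le e^{-|\nu|/2-\sigma}.
\end{equation}
Hence $\|N\|\le\rho:=e^{-q_*-2\sigma}<1$, and the trace norm obeys
$\|N\|_1\le Ce^{-2\sigma}$. The series
$\ln\det(1-N)=-\sum_r\Tr N^r/r$ converges uniformly in the strip, and its
sum is analytic and $2\pi$-periodic in $b$. Shifting the contour, we obtain
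\begin{equation}\label{eq:shift}
L_m=e^{-m\tau}\int_0^{2\pi}\frac{d\beta}{2\pi}\,e^{im\beta}
\int_0^1dq\,\ln\det(1-N)\Big|_{b=\beta+i\tau}.
\end{equation}
The same series shows that trace class operators of norm at most $\rho$
satisfy
\begin{equation}\label{eq:lip}
|\ln\det(1-N_1)-\ln\det(1-N_2)|\le\frac{\|N_1-N_2\|_1}{1-\rho},\qquad
\frac1{1-\rho}\le1+\frac1{\sigma+q_*}\,.
\end{equation}
With $N_2=0$ this already gives $|L_m|\le Ce^{-m\tau}J(\sigma)$. To find
the leading term we simplify $N$ on the line $b=\beta+i\tau$ in two steps.

First we replace $X$ and $Y$ by
\[
X^0_\nu={\bf 1}_{\nu>0}\,e^{-|\nu|(1+i\beta)-s/|\nu|},\qquad
Y^0_\nu={\bf 1}_{\nu<0}\,e^{-|\nu|(1+i\beta)-s/|\nu|},
\]
which are also bounded by $e^{-|\nu|/2-\sigma}$. For $\nu>0$ one has exactly
\[
X_\nu=e^{-\nu(1+i\beta)-s/y},\qquad
y=\tfrac12(\kappa_\nu+\nu)\in[\nu,\nu+p/2].
\]
Since $0\le\partial_ye^{-s/y}\le(sy)^{-1/2}$, it follows that
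$|X_\nu-X^0_\nu|\le e^{-|\nu|}(\delta|\nu|)^{-1/2}$. For $\nu<0$ the same
bound holds because $|X_\nu|\le e^{-(1+\delta)|\nu|}$. The argument for $Y$
is symmetric. Therefore
\begin{equation}\label{eq:step1}
\|N-RX^0R'Y^0\|_1\le Ce^{-\sigma}(\delta q_*)^{-1/2}.
\end{equation}

Second, we write $\det(1-RX^0R'Y^0)=\det(1-BB')$ with
\[
B=(Y^0)^{1/2}R\,(X^0)^{1/2},\qquad B'=(X^0)^{1/2}R'\,(Y^0)^{1/2}.
\]
These operators involve only reflections that change the sign of $\nu$.
Let $B_0$ and $B_0'$ be the same operators with the static reflection
matrices. All four have norm at most $\sqrt\rho$. The trace norm of a
matrix is at most the sum of the moduli of its entries, so
Eq.~\eqref{eq:low} yields
\begin{equation}\label{eq:step2}
\|BB'-B_0B_0'\|_1\le Ce^{-\sigma}\varepsilon .
\end{equation}

We insert Eqs.~\eqref{eq:step1} and \eqref{eq:step2} in
Eq.~\eqref{eq:lip} and use $p=\sigma\sqrt{2/\delta}$. The total error in
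the $q$ integral of Eq.~\eqref{eq:shift} is at most
\[
Ce^{-\sigma}\int_0^{1/2}dq\,\Big(1+\frac1{\sigma+q}\Big)
\Big(\frac{1+\sigma}{\sqrt{\delta q}}+\frac{p^2}{p^2+q^2}\Big)
\le C\delta^{-1/2}J(\sigma).
\]
Here we used $\int_0^\infty q^{-1/2}(\sigma+q)^{-1}dq=\pi\sigma^{-1/2}$
for the first term. For the second we used $1/(\sigma+q)\le1/\sigma$ and
$\int_0^\infty p^2(p^2+q^2)^{-1}dq=\pi p/2$.

It remains to expand $\ln\det(1-B_0B_0')$. The trace of $(B_0B_0')^r$ is an
absolutely convergent sum over momenta $k_1,l_1,\dots,k_r,l_r$. Each term
carries the factor $e^{-m(1+i\beta)}$ with $m=\sum_i(k_i+l_i)\ge r$. A
given harmonic thus receives only finitely many terms, and these are known
from Eq.~\eqref{eq:Gamma}. We have proved the following.

\begin{theorem}\label{th:dos}
For any two gratings, either polarization, $\delta\ge2$, $p>0$ and $m\ge1$,
\begin{equation}\label{eq:main}
L_m(p)=-e^{-m\delta}\Big[w_m(s)+O\big(e^m\delta^{-1/2}J(\sigma)\big)\Big],
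\end{equation}
where, with $k_{r+1}=k_1$,
\begin{equation}\label{eq:w}
w_m(s)=\sum_{r=1}^m\frac1r\int_0^1dq\sum_{\sum_i(k_i+l_i)=m}\ \prod_{i=1}^r
k_il_i\,\overline{\Gamma(l_i,k_i)}\,\Gamma'(l_i,k_{i+1})\,
e^{-s/k_i-s/l_i}.
\end{equation}
Moreover, $|L_m(p)|\le Ce^{-m(\delta-1)}J(\sigma)$.
\end{theorem}

For the lowest harmonic, $w_1(s)=\bar\mu_1\mu_1'\int_0^1dq\,y\,e^{-s/y}$,
where from now on $y=q(1-q)$. The $q_2$ integral in Eq.~\eqref{eq:Xi} is
Gaussian for the main term. For the error we use
$\int dq_2\,J(\sigma)\le C\delta^{-1/2}e^{-q_0\sqrt\delta/6}$, which follows
from $p\ge|q_2|$ and $p\ge(q_0+|q_2|)/2$. The harmonics $\Xi_m$ of $\Xi$
therefore satisfy
\begin{gather}
\Xi_1(q_0)=-\frac{Ae^{-\delta}}{\sqrt{2\pi^3\delta}}
\Big[\bar\mu_1\mu_1'\int_0^1dq\,y^{3/2}e^{-\delta q_0^2/(2y)}
+O\big(\delta^{-1/2}e^{-q_0\sqrt\delta/6}\big)\Big],\label{eq:Xi1}\\
\sum_{m\ge2}m\,|\Xi_m(q_0)|\le
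CA\,e^{-2\delta}\delta^{-1/2}e^{-q_0\sqrt\delta/6}.\label{eq:tail}
\end{gather}
The shift dependent part of the spectrum thus has a universal frequency
profile, and each surface enters through the single number $\mu_1$. The
relevant frequencies are $q_0\sim(\lambda\delta)^{-1/2}$, much higher than
the frequencies $q_0\sim1/\delta$ which dominate the normal force.

\section{Universality of the lateral force and its limits}

\subsection{Force law at arbitrary depth and temperature}

We insert Eq.~\eqref{eq:Xi1} in Eq.~\eqref{eq:E} and apply Poisson's
summation formula. The main term of the first harmonic of $\Ecal$ becomes
$-\hbar cA\,\bar\mu_1\mu_1'\,\Theta\,e^{-\delta}/(120\pi^2\delta)$, where
\begin{equation}\label{eq:Theta}
\Theta=30\int_0^1dq\,y^2\sum_{j\in\mathbb Z}e^{-j^2y/\vartheta},\qquad
\vartheta=\frac{\lambda\delta}{\pi\lambda_T^2}\,,
\end{equation}
and $\Theta=1$ at $T=0$. The term $j=0$ shows that $\Theta\ge1$. The term
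$n=0$ of the original sum shows that
$\Theta\ge(45\pi^{3/2}/64)\sqrt\vartheta$. Consequently
\[
k_BT\sum_{n\ge0}e^{-2\pi n\sqrt\delta/(6\lambda_T)}
\le C\hbar c\,\delta^{-1/2}(1+\sqrt\vartheta)
\le C\hbar c\,\delta^{-1/2}\,\Theta,
\]
and the same bound holds for the integral at $T=0$. The error in
Eq.~\eqref{eq:Xi1} and the higher harmonics \eqref{eq:tail} thus contribute
at most $C\hbar cA\,\Theta\,e^{-\delta}\delta^{-3/2}$ to the force.
Restoring units, we arrive at the force law.

\begin{theorem}\label{th:force}
For any two gratings of period $\lambda=2\pi/K$, any $T\ge0$ and
$K\delta\ge2$,
\begin{equation}\label{eq:force}
F=-\frac{2\pi}{15}\,\frac{\hbar cA}{\lambda^3\delta}\,e^{-K\delta}\,\Theta\,
\Big[|\mu_1\mu_1'|\sin(Kb-\varphi)+O\big((K\delta)^{-1/2}\big)\Big],
\end{equation}
where $\varphi=\arg(\bar\mu_1\mu_1')$. The error is uniform in the shapes,
in $b$ and in $T$. TM and TE modes each supply half of the main term.
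\end{theorem}

In ordinary units $|\mu_1|=Ka_*e^{-Kd}$. Let $H_*=\delta+d+d'$ be the
distance between the mean planes defined by Eq.~\eqref{eq:height}. For
fixed gratings with $\mu_1\mu_1'\ne0$ at $T=0$, the main term of
Eq.~\eqref{eq:force} is asymptotic to
\begin{equation}\label{eq:univ}
-\frac{8\pi^3\hbar c}{15}\,\frac{a_*a_*'A}{\lambda^5H_*}\,
e^{-2\pi H_*/\lambda}\sin(Kb-\varphi).
\end{equation}
The form of Eq.~\eqref{eq:pt} is therefore correct at every depth, and even
for two different profiles. But the mean height and the lowest harmonic
must be taken with respect to the charge coordinate $t$ rather than $x$.

The distinction matters even for smooth profiles. For small $\epsilon>0$,
the map $f=w+i\epsilon(e^{2it}+e^{3it})$ with $t=w+id$ describes a graph
$z(x)$ with $\mu_1=0$. The main term of the force vanishes, although the
lowest Fourier component of the profile does not:
\[
\frac1\pi\int_0^{2\pi}z\cos x\,dx
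=-\frac1\pi\int_0^{2\pi}\frac{dz}{dt}\sin x(t)\,dt
=-\tfrac52\epsilon^2+O(\epsilon^3).
\]

\subsection{Rectangular gratings}

For the rectangular profile of depth $2a$ studied in \cite{Emig,BE}, the
Schwarz--Christoffel formula reads
\[
\frac{df}{dt}=\Big(\frac{\cos t-\cos t_1}{\cos t-\cos t_2}\Big)^{1/2},
\qquad0<t_1<t_2<\pi .
\]
The integral of $|df/dt|$ over $(0,t_1)$ is half the ridge width, and that
over $(t_1,t_2)$ is $2a$. Comparison with Eq.~\eqref{eq:f} at large $\im t$
gives
\begin{equation}
a_*=\cos t_1-\cos t_2,\qquad
d=\int_0^\infty\Big(1-\frac{df}{dt}\Big|_{t=iv}\Big)dv .
\end{equation}
For shallow grooves of width $\lambda/2$ we have
$t_{1,2}\simeq\pi/2\mp2a/\pi$. This recovers the value $a_*\simeq4a/\pi$
used in \cite{Emig,BE}.

As $a\to\infty$, the map tends to that with $t_2=\pi$ by Carath\'eodory's
kernel theorem \cite{Pom}. The residue at $t=\pi$ shows that the grooves
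then occupy the fraction $g=\cos(t_1/2)$ of the period. Thus $a_*=2g^2$ and
$d=\int_0^\infty[1-(1-g^2\,{\rm sech}^2\frac v2)^{1/2}]\,dv$. The
$g$-derivative of this integral is $2\,{\rm artanh}\,g$, so that
\begin{equation}\label{eq:deep}
\lim_{a\to\infty}|\mu_1|=\frac{2g^2}{(1+g)^{1+g}(1-g)^{1-g}}\,.
\end{equation}
For $g=1/2$, the factor $|\mu_1|^2$ in the force saturates at $4/27$.
Equation~\eqref{eq:pt} with $a_0=4a/\pi$ and $H=\delta+2a$ would give
$(4Ka/\pi)^2e^{-2Ka}$ instead, which is exponentially too small for deep
grooves.

\subsection{The largest possible force}

Since the error in Eq.~\eqref{eq:force} is uniform, maximizing the force
over all shapes reduces to maximizing $|\mu_1|$. We use Netanyahu's theorem
\cite{Net}: if $\Psi(\xi)=\xi+a_2\xi^2+\dots$ is univalent in the unit disc,
and $D$ is the distance from $0$ to the complement of its image, then
$|a_2|D\le2/3$. By Eq.~\eqref{eq:psi}, the function
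$\Psi(\xi)=e^{-d}/\psi(1/\xi)$ is of this type, with $a_2=-\mu_1e^d$ and
$D=e^{-d}$. Hence $|\mu_1|\le2/3$ for every grating.

The extremal case is the Schwarz--Christoffel map
\begin{equation}\label{eq:T}
\frac{df}{dt}=\frac{\cos t}{\sqrt{(\cos t+1)(\cos t+\frac12)}}\,,
\qquad\text{that is,}\qquad
\cos\frac f2=\frac23\cos\frac t2+\frac1{3\cos(t/2)}\,.
\end{equation}
As $t$ runs from $0$ to $\pi$, the last expression falls from $1$ to
$2\sqrt2/3$, returns to $1$, and then grows without bound. So $f$ moves
along the top plane from $0$ to $2\arcsin\frac13$, comes back, and descends
the line $x=0$. The profile is an array of thin, infinitely deep walls,
each with a flat cap. Squaring Eq.~\eqref{eq:T} gives
$\psi+2=\frac49(\omega+6)+O(1/\omega)$, and therefore $\mu_1=2/3$. A floor
at depth $h$ turns this profile into a grating in the sense of
Section~\ref{sec:trace}, and $\mu_1\to2/3$ as $h\to\infty$ by the kernel
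theorem. Theorem~\ref{th:force} now yields a sharp bound.

\begin{theorem}\label{th:max}
The supremum of the lateral force over all shifts and all pairs of gratings
of period $\lambda$ at gap $\delta\ge2/K$ is
\begin{equation}
\sup|F|=\frac{8\pi}{135}\,\frac{\hbar cA}{\lambda^3\delta}\,
e^{-K\delta}\,\Theta\,\Big[1+O\big((K\delta)^{-1/2}\big)\Big].
\end{equation}
The leading term is approached by deep, thin, T-shaped ridges with caps of
width $(2\lambda/\pi)\arcsin\frac13\approx0.216\,\lambda$.
\end{theorem}

By Eq.~\eqref{eq:deep}, two deep rectangular gratings with $g=1/2$ reach
exactly one third of this value, and two arrays of walls without caps
($g\to1$) reach $9/16$ of it.

\subsection{Determination of the shape from the force}

Finally we turn to the higher harmonics at $T=0$, again with $K=1$. Write
$F=\sum_mF_me^{-imb}$. We integrate Eq.~\eqref{eq:main} over the
$(q_0,q_2)$ plane, where the measure is $2\pi\,ds/\delta$, and obtain
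\begin{equation}\label{eq:Fm}
F_m=-\frac{im\,\hbar cA}{4\pi^2}\,\frac{e^{-m\delta}}{\delta}
\Big[W_m+O\big(e^m\delta^{-1/2}\big)\Big],\qquad
W_m=\int_0^\infty w_m(s)\,ds .
\end{equation}
The $s$ integral replaces the product of exponentials in Eq.~\eqref{eq:w}
by $[\sum_i(1/k_i+1/l_i)]^{-1}$. The first two amplitudes are
\[
W_1=\frac{\bar\mu_1\mu_1'}{30},\qquad
W_2=\frac8{15}\,\bar\mu_2\mu_2'
+\frac7{20}\big(\bar\mu_2\mu_1'^{\,2}+\bar\mu_1^2\mu_2'\big)
+\frac{19}{80}\,\bar\mu_1^2\mu_1'^{\,2}.
\]
In general, the terms with $r\ge2$ have $k_i+l_i<m$ for all $i$, and do not
contain $\bar\mu_m$. Equation~\eqref{eq:tri} then gives
\begin{equation}\label{eq:rec}
W_m=\frac{\bar\mu_m}{m}\int_0^mk^2(m-k)^2\,\Gamma'(m-k,k)\,dk
+\text{polynomial in }\bar\mu_1,\dots,\bar\mu_{m-1},
\end{equation}
where the polynomial is fixed by the second grating.

As the second grating we now choose a trochoid,
\begin{equation}\label{eq:troch}
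x=t-\epsilon\sin t,\qquad z=\epsilon(\cos t-1),\qquad0<\epsilon<1 .
\end{equation}
Its map has $d'=\epsilon$, $\mu_1'=\epsilon e^{-\epsilon}$ and $\mu_n'=0$
for $n\ge2$. This map is univalent because its derivative has positive real
part. All $\alpha_j'(k)=(k\mu_1')^j/j!$ are positive, so $\Gamma'>0$ by
Eq.~\eqref{eq:Gamma}. The integral in Eq.~\eqref{eq:rec} is therefore
positive for every $m$, and $\mu_1,\mu_2,\dots$ follow recursively from
$W_1,W_2,\dots$. This determines the series $f$.

It also determines $d$. Suppose that two gratings $\Omega$ and
$\tilde\Omega$ had the same series and $d<\tilde d$. Then $\tilde\Omega$
would contain the closure of $\Omega$, and with it the whole line $z=0$.
This is impossible, since the boundary of $\tilde\Omega$ touches that line.

\begin{theorem}\label{th:inv}
Fix one trochoidal probe \eqref{eq:troch}. The asymptotic amplitudes $W_m$,
$m\ge1$, of the force against this probe determine a grating uniquely. In
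particular, two gratings coincide if they give the same zero temperature
force curves $F(b)$ along some sequence of gaps $\delta\to\infty$.
\end{theorem}

For the amplitudes $W_m$ to fix the shape, the gap must be known. Filling a
grating with metal up to one of its equipotentials restricts $f$ to a
smaller half plane. If this raises the top plane by $z_0$, then
$\mu_n\to\mu_ne^{-nz_0}$ and $\delta\to\delta-z_0$, so that every product
$W_me^{-m\delta}$ is unchanged. A grating and all of its equipotential
surfaces thus exert the same force to leading order in each harmonic.

These results concern ideal metals with uniaxial corrugations of a common
period. The constants in the error terms have not been evaluated, and the
rate $(K\delta)^{-1/2}$ is not claimed to be optimal for a fixed profile.
Theorem~\ref{th:inv} is a uniqueness statement and does not assert that the
reconstruction is stable against noise.

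\end{document}
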